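# Survival of Topological Defects in Crossover Transitions with Approximate Symmetries: Exact Exponents and Breakdown of the Gaussian Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weak symmetry-breaking field $h$ makes topological defects rare. Simulations of slow quenches found a suppression $e^{-\beta_h t_Q}$ with $\beta_h\propto h^2$, and a rare-event argument later reproduced this scaling with an undetermined coefficient. We prove three weak-field results for the full nonlinear stochastic Ginzburg-Landau equation in two dimensions, in the regime where defects are rare. First, we determine $\beta_h$ exactly. It contains a logarithmic factor, and the vortex exponent stays frozen after freeze-out. Second, a thin string of noise keeps vortices alive to late times with at least stretched-exponential probability, so Gaussian theory fails. Third, for Ising symmetry we obtain the exact late-time law. It is produced by a thin ring, and at a fixed final temperature its exponent scales as $t_Q^{5/4}$.

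***Introduction*** – The Kibble-Zurek mechanism (KZM) predicts that the number of defects left by a continuous transition is a power of the quench time $t_Q$ [1]. A symmetry-breaking bias suppresses these defects, as shown for quantum transitions and in superfluid helium [2].

Yang, Xia, Grieninger, Zeng and Baggioli [3] simulated this effect for an approximate U(1) symmetry in two dimensions. They found $\hat N\propto t_Q^{-1/2}e^{-\beta_ht_Q}$ with $\beta_h\propto h^2$, and expected the behavior to be independent of the symmetry. Liu, Yang and Baggioli [4] then obtained this scaling, and its analogue in other dimensions, from the Freidlin-Wentzell action of one uniform, linearized domain. Their approach leaves the coefficient undetermined and does not follow the nonlinear late-time dynamics.

Late times are usually treated by Gaussian closures of biased phase ordering [5]. In two dimensions these give a suppression exponent linear in time, because the noise must overcome the bias over a whole diffusive area. Stretched exponentials are known in other settings. They occur in equilibrium droplet dynamics [6]. For the strongly biased zero-temperature planar Ising model, Fontes, Schonmann and Sidoravicius bounded the minority density between $\exp(-t^{2/3+\varepsilon})$ and $\exp(-t^{1/2-\varepsilon})$ [7].

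Here we treat the nonlinear quench from the critical point to late times. We show that the noise needs to overcome the bias only along a curve. This changes the suppression law, and the outcome depends on the symmetry.

***Ginzburg-Landau model*** – We use the model of Ref. [3] in a periodic square,

$$\partial_t\psi=-\Gamma\left(\alpha(t)\psi+\beta|\psi|^2\psi-\gamma\nabla^2\psi-h+\eta\right),\qquad \alpha=-t/t_Q ,$$

with $\psi(0)=0$ and $h>0$. Each real component of the noise has strength $\zeta$. The field is complex for U(1) symmetry and real for Ising symmetry.

Set $s=t\sqrt{\Gamma/t_Q}$ and $u=\beta^{1/2}(\Gamma t_Q)^{1/4}\psi$, and measure $\mathbf x=(x,y)$ in units of $\gamma^{1/2}(\Gamma t_Q)^{1/4}$. Then

$$\partial_su=\Delta u+(s-|u|^2)u+H+\sqrt\epsilon\,e^{a\Delta}\xi,\tag{1}$$

$$H=\beta^{1/2}(\Gamma t_Q)^{3/4}h,\qquad H^2/\epsilon=\gamma h^2t_Q/\zeta .$$

Here $\xi$ is unit white noise, and $0<a\le1$ is a short-distance cutoff that drops out of the results. Define

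$$\hat s=\sqrt{2\ln(1/H)},\qquad B=4\pi^{3/2}H^2\hat s/\epsilon .$$

The condensate saturates at $s\simeq\hat s$, which is the freeze-out time. Such logarithmic delays are familiar from unbiased quenches [8].

We observe the system at time $s=T$ in a box of side $L$. All statements refer to $H\to0$ with

$$T\ge\frac{\hat s}2,\quad \ln T=o(\hat s^2),\quad L\ge\sqrt T\ln T,\quad \ln\frac La=O(\hat s^2),\quad \frac B{\ln L}\to\infty .\tag{2}$$

The last condition says that a defect anywhere in the box is a rare event. It is the only restriction on the noise strength.

Let $N$ count the unit cells that contain a zero of $u(T)$, and let $P=\mathbb P(N\ge1)$. Since $P\le\langle N\rangle\le CL^2P$, the quantities $P$ and $\langle N\rangle$ have the same exponent. Our lower bounds on $P$ produce true topological defects: a loop with winding number $\pm1$, or both signs of a real field. Below, $C$ and $c$ denote positive constants independent of $H$.

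***Vortex formation & survival*** – Dropping the cubic term in Eq. (1) gives the Gaussian prediction $-\ln\langle N\rangle\simeq BT/\hat s$. It is correct only until freeze-out.

**Theorem 1.** For U(1) symmetry and bounded $T/\hat s$,

$$-\ln\langle N\rangle=(1+o(1))\,B\min(T/\hat s,1).\tag{3}$$

At freeze-out this is the exponential law of Ref. [3], with

$$\beta_h=4\pi^{3/2}\,\frac{\gamma h^2}{\zeta}\sqrt{2\ln\frac1{\beta^{1/2}(\Gamma t_Q)^{3/4}h}}\;.$$

The coefficient left open in Ref. [4] is therefore a slowly varying function of $h$ and $t_Q$.

**Theorem 2.** For U(1) symmetry and every $T\ge\hat s$ allowed by (2),

$$(1-o(1))B\le-\ln\langle N\rangle\le CB\sqrt{\frac{T\ln T}{\hat s}}.\tag{4}$$

For $T\gg\hat s\ln\hat s$, the true exponent is a vanishing fraction of the Gaussian one.

***Dependence on the symmetry*** – For domain walls the late-time exponent can be found exactly.

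**Theorem 3.** For Ising symmetry and $T/\hat s\to\infty$,

$$-\ln\langle N\rangle=(1+o(1))\,B\sqrt{\frac{\pi T}{\hat s}}=(4\pi^2+o(1))\frac{H^2}\epsilon\sqrt{\hat sT}.\tag{5}$$

At a large fixed multiple of the freeze-out time, walls are thus exponentially rarer than vortices.

Suppose defects are counted at a fixed temperature, $\alpha=-\alpha_*$. For sufficiently slow ramps this includes the rule of Ref. [3], which waits for a tenth of the final condensate. Then $T=\alpha_*\sqrt{\Gamma t_Q}$. For $\ln(1/h)\ll t_Q\le h^{-o(1)}$, and under (2), Eq. (5) becomes

$$-\ln\langle N\rangle\simeq4\pi^2\,\frac{\gamma h^2}{\zeta}\,(\alpha_*\hat s)^{1/2}\,\Gamma^{1/4}\,t_Q^{5/4}.$$

This differs both from the exponential law, $t_Q$, and from Gaussian theory, $t_Q^{3/2}$. By Eq. (4), the vortex exponent is at most $C\sqrt{\ln t_Q}$ times the same expression.

***Theoretical analysis & optimal seeds*** – We first reduce the problem to a deterministic one. Define $s_*$ by $He^{s_*^2/2}=T^{-6}$, and choose $s_0$ with $\ln T\ll s_0^2\ll\hat s^2$. Put

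$$s_1=\min(T,s_*),\qquad \ell^2=s_1-s_0,\qquad m(s)=He^{s^2/2}\int_0^se^{-r^2/2}dr,\qquad m_1=m(s_1).$$

Then $\ell^2=(1+o(1))\min(T,\hat s)$ and $m_1\gg HT^3$. If $T>s_1$, then $m_1\asymp T^{-6}$. The number $\phi=H^{1/2}$ is smaller than any negative power of $T$.

Given a function $k(\mathbf x)$, put $f=e^{\ell^2\Delta}k$. We call a noise history *seeded by $k$* if there is a field $v$ on $[s_1,T]$ with $|u-v|\le HT^3$ and

$$\partial_sv=\Delta v+(s-|v|^2)v+F,\qquad|F|\le\phi,\tag{6}$$

$$v(s_1)=m_1(G+\varrho),\qquad G=1+f+\omega.\tag{7}$$

The errors must satisfy $\ell^j|\nabla^j\omega|=o(1)$ for $j\le2$, and $|\varrho|+|\nabla\varrho|\le CT^{-3}$. The cost of the seed is

$$S[k]=\frac{B}{8\pi\hat s}\|k\|_2^2 .$$

**Proposition.**

(a) If $|k|\le C$ and $S[k]\le BT$, the history is seeded by $k$ with probability at least $\frac12e^{-(1+o(1))S[k]}$.

(b) If $S\le BT$, then outside an event of probability $e^{-S}$ the history is seeded by some $k$ with $S[k]\le(1+o(1))S$.

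In both cases $|v|\le\bar\rho\le\sqrt s+\phi$, where $\bar\rho$ is the increasing solution of $\dot{\bar\rho}=(s-\bar\rho^2)\bar\rho+\phi$ with $\bar\rho(s_1)=\sup|v(s_1)|$.

The proof is in Appendix A. The next lemma, proved in Appendix B, says that vortices invade a vortex-free region at most diffusively, up to a logarithm.

**Lemma 1.** Fix $A\ge1$ and a seed with $|k|\le A$. Suppose that $v(s_1)=m_1e^\varphi$ on a disc of radius $d\ge\ell/A$ about $\mathbf x_0$, with $|\varphi|+\ell|\nabla\varphi|\le A$. There is a constant $C_A$ such that, if

$$d^2\ge C_A(T-s_1+1)\ln T,$$

then $|v(\mathbf x_0,s)|\ge m_1/C_A$ for all $s_1\le s\le T$.

*Cheap seeds make no defects.* Fix $\delta>0$ and apply part (b) with $S=(1-\delta)^2B\ell^2/\hat s$. Cauchy-Schwarz gives

$$|f|\le(1+o(1))\frac{\|k\|_2}{\sqrt{8\pi}\,\ell}\le1-\delta+o(1).$$

Hence $\operatorname{Re}v(s_1)\ge\delta m_1/2$. If $T>s_1$, let $\dot b=(s-\bar\rho^2)b-\phi$ with $b(s_1)=\delta m_1/2$. While $b>0$, the maximum principle gives $\operatorname{Re}v\ge b$. Moreover,

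$$\frac d{ds}\frac b{\bar\rho}\ge-\frac{2\phi}{\bar\rho(s_1)},$$

so $b\ge b(s_1)-2\phi T\ge\delta m_1/4$. Thus $\operatorname{Re}u(T)>0$ everywhere, and $P\le e^{-S}$. Letting $\delta\to0$ gives the lower bounds on $-\ln\langle N\rangle$ in Eqs. (3) and (4).

*A pair seed.* We write seeds on the plane and periodize them, which causes only $o(1)$ errors because $L\gg\sqrt{T\ln T}$. Take

$$k=[-2(1+\delta)+i\delta y/\ell]\,e^{-|\mathbf x|^2/4\ell^2},\qquad f=[-(1+\delta)+i\delta y/4\ell]\,e^{-|\mathbf x|^2/8\ell^2}.\tag{8}$$

Its cost is $(1+O(\delta))B\ell^2/\hat s$. The function $1+f$ has two simple zeros, at $(\pm x_*,0)$ with $x_*^2=8\ell^2\ln(1+\delta)$. It winds once around the circle of radius $x_*$ centered at $(x_*,0)$.

For $T\le\hat s+1$, Lemma 1 applies at every point of this circle with $d=x_*/2$. The field never vanishes there, so the winding number is conserved and $u(T)$ has a vortex. Appendix C shows that the vortex also survives to any bounded multiple of $\hat s$. Part (a), followed by $\delta\to0$, completes the proof of Theorem 1.

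*A string seed.* For late times, let $D=C_1\sqrt{T\ln T}$ and take

$$k=(-3+iy/\ell)\,e^{-y^2/4\ell^2}\,\mathbf 1_{|x|\le D},\qquad f=\frac{-3+iy/2\ell}{\sqrt2}\,e^{-y^2/8\ell^2}\,e^{\ell^2\partial_x^2}\mathbf 1_{|x|\le D}.$$

The function $1+f$ is real and negative only on a segment of the $x$ axis. Its imaginary part changes sign across this segment. The endpoints are its only zeros and lie within $O(\ell)$ of $(\pm D,0)$. Hence it winds once around the circle of radius $D$ centered at $(D,0)$.

On each disc of radius $D/2$ centered on this circle, $|1+f|\ge c$ and the phase has a branch bounded by $2\pi$. Lemma 1 therefore applies with an $A$ that does not depend on $C_1$. For $C_1$ large, the winding number survives until $T$.

The cost is proportional to the length of the string:

$$S[k]\le CB\,\frac{\ell D}{\hat s}\le CB\sqrt{\frac{T\ln T}{\hat s}}.$$

Part (a) now proves Theorem 2.

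*A ring seed.* For walls, the idea is that a closed curve moving by curvature loses area at the rate $2\pi$. A surviving minority domain must therefore enclose an area of about $2\pi T$. It need not fill this area, because the two walls of a thin ring shrink together. The shortest such ring is a circle of radius $\sqrt{2T}$, whose cost is Eq. (5). Appendices D and E prove this, including optimality over all shapes.

***Outlook*** – The exponential suppression of Ref. [3] holds at freeze-out, with the coefficient given by Theorem 1. Once the condensate saturates, the nonlinearity protects thin structures that linear diffusion would erase. The surviving defects are then far more numerous than Gaussian theory allows.

Our results are asymptotic and concern exponents only. They do not give the power-law prefactor, and they do not cover the holographic model of Ref. [3].

We have not determined the exact vortex exponent for $T\gg\hat s$, and the string may not be optimal. Heuristically, two collinear pairs separated by a small gap merge into a pair longer than both together. Iterating this suggests Cantor-like seeds and a power of $T$ below $1/2$. Settling this requires control of vortex collisions on many scales.

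## End Matter

***Appendix A: Reduction to seeds*** – Split the noise at $s_0$. Let $X$ solve $\partial_sX=\Delta X+sX$ driven by the noise before $s_0$. Let $Z$ solve $\partial_sZ=\Delta Z-Z$ driven by the noise after $s_0$. Both start from zero.

We consider $Z$ for $s\le T$ and $e^{-s^2/2}X$ for $s\le s_1$. Their pointwise variances are at most $C\epsilon\ln(2/a)\le C\epsilon\hat s^2$. Their Hölder constants in mean square, divided by $\sqrt\epsilon$, are polynomial in $1/H$, as is the size of their domains. Dudley's entropy bound [9] therefore gives expected suprema at most $C\sqrt\epsilon\,\hat s^2=o(HT^3)$.

The field $g=X(s_1)/m_1$ is smooth on the scale $\ell$ and has variance at most $C/B$. Hence

$$\mathbb E\sup\ell^j|\nabla^jg|\le C\sqrt{\ln L/B}=o(1),\qquad j\le2 .$$

So there is an event $\mathcal A=-\mathcal A$, with probability at least $1/2$, on which the first two suprema are at most $HT^3/2$ and $\ell^j|\nabla^jg|=o(1)$.

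Adding a deterministic shift $J_r(\mathbf x)$ to $\sqrt\epsilon\,\xi$ has action $S=(2\epsilon)^{-1}\int\|J_r\|_2^2\,dr$. We use two standard facts [9]:

- *Cameron-Martin inequality.* For symmetric $\mathcal A$, one has $\mathbb P(\mathcal A+J)\ge e^{-S}\,\mathbb P(\mathcal A)$.
- *Borell's inequality.* If $\mathbb P(\mathcal A)\ge1/2$, the union of the sets $\mathcal A+J$ over shifts of action at most $S$ has probability at least $1-e^{-S}$.

Put $c_0=\int_0^{s_0}e^{-r^2}dr\to\sqrt\pi/2$ and $c_1=\int_0^{s_1}e^{-r^2/2}dr\to\sqrt{\pi/2}$. A shift changes $g$ by $e^{\ell^2\Delta}k$, where

$$k=\frac1{Hc_1}\int_0^{s_0}e^{-r^2/2}e^{(s_0-r+a)\Delta}J_r\,dr .$$

Cauchy-Schwarz gives $\|k\|_2^2\le2\epsilon Sc_0/(Hc_1)^2$, that is, $S[k]\le(1+o(1))S$.

Conversely, given a bounded $k$, take $J_r=(Hc_1/c_0)e^{-r^2/2}e^{r\Delta}k$ for $r\le s_0$. Its action is at most $(1+o(1))S[k]$. It changes $g$ by $e^{(s_1+a)\Delta}k$, which differs from $f$ by a term that can be absorbed in $\omega$.

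A shift with $S\le2BT$ moves a Gaussian variable by at most $\sqrt{2S}$ standard deviations. For $Z$ and $e^{-s^2/2}X$ this is $O(HT^2)$. On the shifted events, both are therefore bounded by $HT^3$.

It remains to verify Eqs. (6) and (7). Put $v=u-Z=m+X+R$. Then

$$\partial_sR=\Delta R+sR-|u|^2u+(s+1)Z,\qquad R(0)=0 .$$

Write $\mu=He^{s^2/2}$, so that $\mu\le T^{-6}$ for $s\le s_1$. As long as $|R|\le\mu$, we have $|u|\le CT^3\mu$. Duhamel's formula and the heat-kernel gradient bound give

$$|R|+|\nabla R|\le C\mu\left(T^9\mu^2+\hat sT^3e^{-s_0^2/2}\right)\le C\mu T^{-3}.$$

By continuity this holds up to $s_1$, which proves Eq. (7).

For $s\ge s_1$, Eq. (6) holds with $F=H+(s+1)Z+|v|^2v-|u|^2u$. While $|v|\le2\sqrt s$, we have $|F|\le CT^4H\le\phi$. The maximum principle for $|v|$ then gives $|v|\le\bar\rho\le\sqrt s+\phi$, so this bound also persists. ∎

***Appendix B: Vortex-free regions*** – We prove Lemma 1 by comparing $v$, lifted to the plane, with a solution that has no vortices. Dividing by a reference solution and estimating the energy of the quotient follows Refs. [10]. We may assume $T>s_1$.

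*Step 1: the reference solution.* Let $\kappa$ be a cutoff equal to one within $d/2$ of $\mathbf x_0$, vanishing beyond $d$, with $|\nabla\kappa|\le4/d$. Let $U=\rho e^{i\theta}$ solve Eq. (6) with $F=0$ and $U(s_1)=m_1e^{\kappa\varphi}$. Put

$$p=\nabla\theta,\qquad q=\nabla\ln\rho,\qquad\mathcal L=\partial_s-\Delta-2q\cdot\nabla .$$

Direct computation gives

$$\mathcal L\theta=0,\qquad\mathcal L\ln\rho=s-\rho^2-|p|^2-|q|^2,$$

$$\mathcal L|p|^2=-2|\nabla p|^2+4p_jp_k\partial_jq_k,$$

$$\mathcal L|q|^2=-2|\nabla q|^2-4q_jp_k\partial_jp_k-4\rho^2|q|^2 .$$

Initially $s_1(|p|^2+|q|^2)\le A_1$, with $A_1$ depending only on $A$. Set $M=3A_1+A^2$ and $K_*=2M$. Let $\underline\rho$ solve

$$\dot{\underline\rho}=(s-M/s-\underline\rho^2)\underline\rho,\qquad\underline\rho(s_1)=e^{-A}m_1 .$$

This function increases. It reaches $\underline\rho^2=s/2$ at a time $s'=s_1+O(\ln T/\hat s)=s_1+o(\hat s)$, and stays above that level afterwards. Define

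$$K(s)=\min\{K_*,\,1+(s-s')_+\},\qquad Y=|p|^2+K|q|^2 .$$

We claim that $sY\le M$ up to time $T$. While this holds, the maximum principle gives $\underline\rho\le\rho\le\sqrt s$ and $|\theta|\le A$. Also $\dot K\le\rho^2$. Young's inequality then yields

$$\mathcal LY\le\frac2K|p|^4+2K^2|p|^2|q|^2-3K\rho^2|q|^2 .$$

Until $s'+K_*$, the right side is at most $C/\hat s^2$ and acts for a time $o(\hat s)$. So $sY\le2A_1$ there. Afterwards, using $\mathcal L\theta^2=-2|p|^2$,

$$\mathcal L(sY+\theta^2)\le-|p|^2\left(1-\frac{2M}{K_*}\right)-K_*|q|^2\left(3s\rho^2-1-2K_*M\right)\le0 .$$

Thus $sY\le2A_1+A^2<M$, and the claim follows by continuity.

*Step 2: the quotient.* The field $w=v/U$ satisfies

$$\partial_sw=\Delta w+s(1-|w|^2)w+\mathcal R,$$

$$\mathcal R=2(q+ip)\cdot\nabla w-(s-\rho^2)(1-|w|^2)w+F/U .$$

We have $|w|\le\bar\rho/\underline\rho\le C$. Before $s'$ this holds because the logarithmic derivative of the ratio is at most $M/s+\phi/\bar\rho$. After $s'$ it holds because $\underline\rho^2\ge s/2$.

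Let $e=\frac12|\nabla w|^2+\frac s4(1-|w|^2)^2$. Since $(s-\rho^2)^2/s\le s-\underline\rho^2$, Step 1 gives

$$|\mathcal R|^2\le C\left(\frac1s+s-\underline\rho^2\right)e+C\frac{\phi^2}{m_1^2}.$$

The coefficient of $e$ has only a logarithmic integral, because

$$\int_{s_1}^T(s-\underline\rho^2)\,ds=\ln\frac{\underline\rho(T)}{\underline\rho(s_1)}+M\ln\frac T{s_1}\le C\ln T .$$

Put $t_*=T-s_1+1$ and $\chi=\exp[-|\mathbf x-\mathbf x_0|^2/4(T+t_*-s)]$, so that $\partial_s\chi+|\nabla\chi|^2/\chi=0$. Integration by parts and Young's inequality give

$$\frac d{ds}\int\chi e\le\frac1s\int\chi e+\frac12\int\chi|\mathcal R|^2 .$$

Initially $e=0$ within $d/2$ of $\mathbf x_0$, and $e\le CT$ elsewhere. Gronwall's inequality yields

$$\int\chi e\le T^C\left(e^{-d^2/32t_*}+\phi^2\right).\tag{9}$$

The heat-kernel bound for Eq. (6) gives $|\nabla v|\le CT^{3/2}$, and so $|\nabla w|\le CT^8$. If $|w(\mathbf x_0,s)|\le1/2$, then $|w|\le3/4$ on a disc of radius $cT^{-8}$. This forces $\int\chi e\ge cT^{-16}$, which contradicts Eq. (9) when $C_A$ is large. Therefore $|v(\mathbf x_0,s)|\ge\underline\rho/2\ge e^{-A}m_1/2$. ∎

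***Appendix C: Pinning of a vortex pair*** – Let $\hat s+1\le T\le C\hat s$, and take the seed (8). Constants may now depend on $\delta$. We adapt the weighted-energy method of Jerrard and Soner [11].

The function $G$ has two simple zeros $\mathbf x_\pm$. If $r$ is the distance to the nearer one, then $|G|\ge c\min(1,r/\ell)$. Choose smooth weights on the torus as follows:

- $\chi\asymp e^{-|\mathbf x|/\ell}$, with $\ell|\nabla\chi|\le C\chi$.
- $\Xi=r^2/\ell^2$ on the two discs $r\le x_*/2$. Outside them, $\Xi\asymp\chi$ and $\ell|\nabla\Xi|+\ell^2|\nabla^2\Xi|\le C\Xi$.

Norms in this appendix are in $L^2(\chi\,d\mathbf x)$.

*Step 1: saturation.* Let $V$ solve $\partial_sV=(s-|V|^2)V$ with $V(s_1)=m_1G$. Explicitly,

$$V=\frac{m_1IG}{\sqrt{1+Q^2|G|^2}},\qquad I=e^{(s^2-s_1^2)/2},\qquad Q^2=2m_1^2\int_{s_1}^sI^2 .$$

Differentiating gives

$$|\Delta V|\le\frac{Cm_1I}{\ell^2}\left[1+\frac Q{(1+Q|G|)^2}\right],\qquad\|\Delta V\|\le\frac{Cm_1I}\ell .$$

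The cubic term is monotone, so $\mathcal D=v-V$ obeys

$$\frac d{ds}\|\mathcal D\|^2+\|\nabla\mathcal D\|^2\le\left(2s+\frac C{\ell^2}\right)\|\mathcal D\|^2+2\|\mathcal D\|\left(\|\Delta V\|+C\phi\ell\right).$$

Hence $\|\mathcal D\|\le Cm_1I\,[\ell T^{-3}+(s-s_1)/\ell]$.

Consider the interval of length $1/\hat s$ that starts when $Q=\hat s^{3/4}$. On it,

$$s-s_1=O(\ln\hat s/\hat s),\qquad m_1^2I^2/Q^2=s+O(1/s),\qquad\|\mathcal D\|\le C\hat s^{-1/4}\ln\hat s .$$

Integrating the differential inequality, we find a time $s_3$ in this interval with $\|\nabla\mathcal D\|^2\le C\hat s^{1/2}\ln^2\hat s$.

Put $n=v/\sqrt s$, $e=\frac12|\nabla n|^2+\frac s4(1-|n|^2)^2$ and $E=\int\Xi e$. At $s_3$, the contribution of $\mathcal D$ to $E$ is $o(1)$. For $V$ we have

$$\frac{|\nabla V|}{\sqrt s}\le\frac C{\min(r,\ell)},\qquad\left|1-\frac{|V|^2}s\right|\le\frac1{1+Q^2|G|^2}+\frac C{s^2}.$$

The gradient term contributes $O(1)$, and the potential term contributes $O(\hat s^2Q^{-4}\ln Q)+o(1)=o(1)$. Thus $E(s_3)\le C$.

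*Step 2: propagation.* The field $n$ satisfies $\partial_sn=\Delta n+s(1-|n|^2)n+O(1/s)$. Two integrations by parts give

$$\dot E+\frac12\int\Xi|\partial_sn|^2\le\int\left(\partial_j\partial_k\Xi\;\partial_jn\cdot\partial_kn-e\,\Delta\Xi\right)+\frac{C(E+1)}{\hat s}.$$

On the two discs the integrand on the right equals $-s(1-|n|^2)^2/\ell^2\le0$. Elsewhere it is at most $C\Xi e/\ell^2$. So $E$ and $\iint\Xi|\partial_sn|^2$ stay bounded until $T$.

Rescale space by $\ell$ and time by $\hat s$, and consider the annulus $x_*/4<|\mathbf x-\mathbf x_+|<x_*/2$. There $n$ is bounded in $H^1$ at each time, its time derivative is bounded in space-time $L^2$, and $|n|\to1$ in $L^2$. Along a subsequence, $n$ converges in $L^2$, uniformly in time, to a circle-valued field $n_*$ that is bounded in $H^1$.

The winding number of $n_*$ is an integer. It equals the radial average of $(2\pi)^{-1}\oint n_*\times dn_*$, which is continuous in time. It therefore keeps its initial value $\pm1$, inherited from $G$.

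By Fatou's lemma, along a further subsequence $n(T)$ is bounded in $H^1$ on some circle and converges uniformly there. On that circle $u(T)$ has winding number $\pm1$. Every sequence $H\to0$ has such a subsequence, so the vortex survives for all small $H$. ∎

***Appendix D: Walls follow curvature flow*** – Let $v$ be real and $T/\hat s\to\infty$. Fix a small $\delta>0$ and put $W=(1-v(s_1)/\delta m_1)_+$.

**Lemma 2.** There is a time $s_2=s_1+\tau$, with $\tau=o(\hat s)$, for which the following holds. Let $\mathcal K(s)$, for $s_2\le s\le T$, be either a circle moving by curvature or the closed exterior of finitely many disjoint smooth curves moving by curvature. If $e^{\tau\Delta}W\le1/30$ within distance 4 of $\mathcal K(s_2)$, then $v\ge\sqrt s/2$ on $\mathcal K(s)$. The same holds with $-v$ in place of $v$ throughout.

*Proof.* Let $\dot{\bar v}=(s-\bar v^2)\bar v$ with $\bar v(s_1)=\delta m_1$. Let $s_2$ be the first time at which $\bar v=0.9\sqrt s$. Then $\tau=O(\ln T/\hat s)$. With $I=e^{(s^2-s_1^2)/2}$,

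$$\bar v^{-2}=(\delta m_1I)^{-2}+2e^{-s^2}\int_{s_1}^se^{r^2}dr,$$

so $\delta m_1I(s_2)\le2.1\sqrt{s_2}$.

The function $(\bar v-v)_+$ is a subsolution of $\partial_sy=\Delta y+sy+\phi$. Therefore

$$v(s_2)\ge\sqrt{s_2}\left(0.9-2.1\,e^{\tau\Delta}W-o(1)\right).$$

This is at least $0.8\sqrt{s_2}$ within distance 4 of $\mathcal K(s_2)$.

We now adapt the classical barriers of Refs. [12] to the ramp. Put $z=3-\operatorname{dist}(\mathbf x,\mathcal K(s))$. On $\{z<3\}$, curvature flow implies $|\nabla z|=1$ and $\partial_sz\le\Delta z$ in the viscosity sense [12].

Choose a smooth $\Theta$ with $\Theta(z)=z$ for $z\le1$, $\Theta$ constant for $z\ge2$, and $0\le\Theta'\le1$. With $\Phi(y)=\tanh(y/\sqrt2)$, define

$$\underline v=\sqrt s\left[\Phi\big(\sqrt s\,(\Theta(z)-\sigma)\big)-q\right],$$

$$q=\tfrac14e^{-(s^2-s_2^2)/2}+\frac{C'}{s^2},\qquad\sigma=3\int_{s_2}^s\sqrt{2r}\,q(r)\,dr .$$

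Then $q\le1/3$ and $\sigma=O(\hat s^{-1/2})$. Using $\Phi''=\Phi^3-\Phi$ and $1-3\Phi^2=3\sqrt2\,\Phi'-2$, we obtain

$$\frac{\partial_s\underline v-\Delta\underline v-(s-\underline v^2)\underline v}{\sqrt s}\le\frac Cs-\dot q-sq(2-3q)+\sqrt s\,\Phi'\left(3\sqrt{2s}\,q-\dot\sigma\right).$$

Here we dropped the nonpositive terms $\sqrt s\,\Phi'\Theta'(\partial_sz-\Delta z)$ and $s\Phi''(1-\Theta'^2)$. The term containing $\Theta''$ is $O(\sqrt s\,e^{-\sqrt s})$ and is included in $C/s$.

The last bracket vanishes by the choice of $\sigma$. For $C'$ large, the right side is at most $-1/s\le-\phi$. So $\underline v$ is a subsolution of Eq. (6).

At time $s_2$ we have $\underline v\le\frac34\sqrt{s_2}\le v$ where $z\ge-1$. Elsewhere $\underline v\le-(\frac54-o(1))\sqrt{s_2}\le v$. Comparison gives $v\ge\underline v$ for all later times, and $\underline v\ge\sqrt s/2$ on $\mathcal K(s)$. ∎

***Appendix E: The optimal ring*** – Put

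$$r_0=\sqrt{2T},\qquad\Sigma=\sqrt{8\pi}\,\ell\cdot2\pi r_0 .$$

A seed with $\|k\|_2^2=\Sigma$ costs $(1+o(1))B\sqrt{\pi T/\hat s}$. By the Proposition, Theorem 3 follows once we show that $\Sigma$ is the threshold for a surviving wall. Related Gaussian costs for paths in excursion sets appear in Ref. [13].

*A ring suffices.* Take

$$k=-\sqrt2\,(1+3\delta)\,e^{-(|\mathbf x|-r_0)^2/4\ell^2}.$$

Since $r_0/\ell\to\infty$, we have $\|k\|_2^2=(1+3\delta)^2(1+o(1))\Sigma$ and

$$f=-(1+3\delta)\,e^{-(|\mathbf x|-r_0)^2/8\ell^2}+o(1).$$

Thus $-v(s_1)\ge\delta m_1$ on a band of width $c_\delta\ell$ about the circle of radius $r_0$. Because $\tau=o(\ell^2)$, Lemma 2 applies to $-v$ and this circle. The circle still exists at time $T$, with radius $\sqrt{2s_2}$.

The lemma also applies to $v$ and the exterior of the circle of radius $2r_0$. So $u(T)$ takes both signs.

*Nothing cheaper suffices.* Suppose that, along some sequence $H\to0$, a seed with $\|k\|_2^2\le(1-\delta_0)\Sigma$ leaves a zero at time $T$. Take $\delta\ll\delta_0$.

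*Step 1: where walls can start.* Put $\mathcal M=(e^{2\ell^2\Delta}k^2)^{1/2}$. Cauchy-Schwarz and comparison of heat kernels give

$$|f(\mathbf y)|+\ell|\nabla f(\mathbf y)|\le Ce^{|\mathbf x-\mathbf y|^2/\ell^2}\mathcal M(\mathbf x).\tag{10}$$

Let $\mathcal N=\{e^{\tau\Delta}W>1/30\}$ and $\vartheta=\sqrt{\tau+1}/\ell=o(1)$. We have $W\le\delta^{-1}(2\delta-1-f)_+$. For $\mathbf x$ within distance 6 of $\mathcal N$, Eq. (10) therefore gives

$$\frac\delta{30}\le(2\delta-1-f(\mathbf x))_++C\vartheta\,\mathcal M(\mathbf x).$$

Every such point satisfies

$$f\le-1+2\delta\qquad\text{or}\qquad\mathcal M\ge c\delta/\vartheta.\tag{11}$$

In either case $\mathcal M\ge c$. The sum of $\mathcal M^2$ over any $\ell$-separated set is at most $C\|k\|_2^2/\ell^2$. Hence the 6-neighborhood of $\mathcal N$ is covered by $Cr_0/\ell$ discs of radius $\ell$. In particular, its components have diameter $O(r_0)\ll L$.

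*Step 2: a large loop.* Choose a smooth domain between the 5- and 6-neighborhoods of $\mathcal N$, and keep its outermost boundary curves. Under curvature flow, disjoint embedded curves stay disjoint and smooth. Each shrinks to a point after a time equal to its enclosed area divided by $2\pi$ [14].

If all of them vanished by time $T$, Lemma 2 would give $u(T)>0$ everywhere. So one curve $\mathcal C$ encloses an area at least

$$2\pi(T-s_2)=(1-o(1))\pi r_0^2 .$$

*Step 3: a measure on the loop.* Adding the covering discs to the interior of $\mathcal C$ changes its area by $O(r_0\ell)$ and produces a set of perimeter $O(r_0)$. Translate, and rescale by $r_0$. By compactness of sets of bounded perimeter, a subsequence of the interiors converges in $L^1$ to a set $\Omega$ with area at least $\pi$. The isoperimetric inequality gives $\Omega$ a perimeter of at least $2\pi$ [15].

At almost every point of its reduced boundary, $\Omega$ blows up to a half-plane (De Giorgi's theorem [15]). The Vitali-Besicovitch covering theorem then provides finitely many disjoint closed discs with two properties:

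- Their diameters sum to at least $2\pi(1-\delta)$.
- In each disc, $\Omega$ differs from a half-disc by a fraction at most $\delta^2$ of the area.

Undo the rescaling. In each disc, consider the chords perpendicular to the flat side of the half-disc. A fraction $1-O(\delta)$ of them meets both the interior and the exterior of $\mathcal C$, and hence meets $\mathcal C$.

Transfer Lebesgue measure on these chords to their first intersections with $\mathcal C$. This gives a measure $\nu$ on $\mathcal C$ with total mass $|\nu|\ge(1-C\delta)2\pi r_0$. In each disc, the projection of $\nu$ onto the flat side has density at most one. Distinct discs are separated by distances of order $r_0\gg\ell$. Consequently

$$\sup e^{2\ell^2\Delta}\nu\le\frac{1+o(1)}{\sqrt{8\pi}\,\ell}.\tag{12}$$

*Step 4: the cost.* By Eq. (12),

$$\int\mathcal M^2d\nu=\int k^2\,e^{2\ell^2\Delta}\nu\le Cr_0 .$$

The second alternative in Eq. (11) therefore holds only on a set of $\nu$-mass $o(r_0)$. Remove that set from $\nu$. Cauchy-Schwarz and Eq. (12) give

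$$(1-2\delta)|\nu|\le-\int f\,d\nu\le\|k\|_2\,\|e^{\ell^2\Delta}\nu\|_2\le\|k\|_2\left(\frac{(1+o(1))|\nu|}{\sqrt{8\pi}\,\ell}\right)^{1/2}.$$

Thus $\|k\|_2^2\ge(1-C\delta)\Sigma$, a contradiction. This proves Theorem 3. ∎
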